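\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{mydef}{Definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\scope}{sc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\vc}{vc}
\newcommand{\FACT}{\mathrm{FACT}}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}

\begin{document}
\title{The Complexity of Factorizing Provenance\\ under Set Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine for which reduced acyclic self-join-free queries a shortest factorization of the provenance can be found in polynomial time. The answer is read from a family of lattices attached to the query, and all remaining cases are NP-complete. Among these is the chain with four atoms. We also give tractable queries which contain a triad. Unless $\mathrm P=\mathrm{NP}$, the dichotomy conjectured by Makhija and Gatterbauer therefore fails in both directions.

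\medskip\noindent
\emph{MSC:} Primary 68P15; secondary 68Q17, 90C27.\\
\emph{Keywords:} Conjunctive Queries, Dichotomy, Factorization, Provenance.
\end{abstract}

\section{Introduction}

The \emph{provenance} of a database query is a polynomial which has one monomial for every way of satisfying the query \cite{gkt}. The distributive law often allows this polynomial to be written much more briefly. For a fixed query $Q$, the problem $\FACT(Q)$ asks for the shortest such expression on a given database: see Section~\ref{sec:prov}.

There are two main reasons for studying this problem. One is storage. Provenance can be far larger than the data, and factorization compresses it without loss \cite{oz}. The other is inference. In a probabilistic database, a factorization without repeated tuples gives the probability of the query exactly, and one with few repetitions gives bounds on it \cite{gs,mg21}.

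Makhija and Gatterbauer \cite{mg21,mg24} began the classification of $\FACT(Q)$ for self-join-free conjunctive queries. They found tractable cases beyond the hierarchical queries of \cite{ds}, including all queries with two minimal query plans, and they proved hardness for a star with three legs. They conjectured that the boundary is the one known for the resilience problem \cite{fgim}: \emph{linear} queries are tractable, and queries with a \emph{triad} are hard. The classification was left open; see also \cite{makhija}. We work in their setting, in which relations are sets and each occurrence of a tuple costs one.

Our main theorem, proved in Section~\ref{sec:main}, locates the boundary for all acyclic queries in which no atom is contained in another. Its proof has two parts. We first split a query into blocks of variables and attach a lattice to each block. If every block lies in one atom and every lattice has width at most two, then factorization is a Steiner tree problem with an exact linear relaxation. We then show that a failure of either condition lets us encode vertex cover. In particular, a chain query, which is linear, is NP-complete as soon as it has four atoms.

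In Section~\ref{sec:triads} we treat the other half of the conjecture, and give a polynomial algorithm for a family of queries with triads. Section~\ref{sec:disc} compares these results with earlier statements and describes what remains open.

\section{Provenance Polynomials and their Factorizations}\label{sec:prov}

A \emph{query} $Q$ is a finite nonempty set of \emph{atoms}, and each atom $R$ has a finite set $\var(R)$ of variables. Every atom has a relation of its own, so queries are self-join-free. We write $\at(x)$ for the set of atoms containing $x$, and call $x$ \emph{private} if $|\at(x)|=1$.

A \emph{database} $D$ gives each atom $R$ a finite set of \emph{tuples}, which are assignments of values to $\var(R)$. A \emph{witness} is an assignment to all variables which restricts to a tuple of every atom. We assume that the number $N$ of witnesses is positive. We regard tuples as commuting indeterminates, distinct for distinct atoms, and identify a witness with the product of its $|Q|$ tuples. The provenance is the sum of all witnesses.

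\begin{mydef}[Factorization]\label{def:fact}
A \emph{formula} $\varphi$ is a rooted binary tree with sum and product gates whose leaves are labelled by tuples. Its \emph{length} $|\varphi|$ is its number of leaves. It \emph{generates} the monomials of its expansion, where repetitions are ignored. It is a \emph{partial factorization} if it generates only witnesses, and a \emph{factorization} if it generates exactly the witnesses.

We write $\opt(D)$ for the least length of a factorization. The problem $\FACT(Q)$ is to decide, given $D$ and $k$, whether $\opt(D)\le k$.
\end{mydef}

\begin{rem}
In \cite{mg21,mg24} the problem is introduced for equivalent Boolean formulas, and is then reduced to choosing a query plan for each witness. The formulas obtained in that way are factorizations in the sense above. All of our statements refer to Definition~\ref{def:fact}, and no proof below uses that reduction.
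\end{rem}

\begin{exa}\label{ex:chain}
The \emph{chain} with $k$ atoms is
\[
R_1(x_0,x_1),\ R_2(x_1,x_2),\ \ldots,\ R_k(x_{k-1},x_k).
\]
It is \emph{linear}: its atoms can be ordered so that every $\at(x)$ is an interval.
\end{exa}

All of our lower bounds start from the following observation.

\begin{lem}\label{lem:scope}
Let $g$ be a node of a partial factorization. There is a set of atoms $\scope(g)$, its \emph{scope}, such that every monomial generated at $g$ is the part of a witness belonging to $\scope(g)$. If a variable occurs both in an atom of $\scope(g)$ and in an atom outside it, then all these monomials give it the same value.
\end{lem}

\begin{proof}
At every product gate above $g$, choose a monomial of the child which does not lead to $g$. Let $m_0$ be the product of these choices. Then $m_0m$ is a witness for every monomial $m$ generated at $g$. Take for $\scope(g)$ the atoms absent from $m_0$. A variable of any other atom has its value fixed by $m_0$.
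\end{proof}

So the children of a sum gate have equal scopes, and the children of a product gate partition its scope. Given a nonempty subset of $\scope(g)$, we can \emph{project} the formula at $g$ onto it by deleting all subformulas whose scope misses the subset. The projection generates the corresponding parts of the monomials of $g$.

A \emph{parse} starts at the root and keeps both children of each product gate and one child of each sum gate. Once we have fixed a parse for each witness, we say that a witness \emph{uses} the nodes of its parse. Deleting unused nodes leaves a factorization with at most $|Q|N$ leaves. Each of its nodes generates at most $N$ monomials, so it can be checked in polynomial time. Hence $\FACT(Q)$ is in NP.

We will need weights as an intermediate device. If tuples have weights $w(t)\in\{0,1\}$, let $\opt_w(D)$ be the least total weight of the leaves of a factorization.

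\begin{lem}\label{lem:weights}
Suppose that each tuple of weight one belongs to an atom with a private variable, and put $M=|Q|N+1$. Then we can construct in polynomial time a database $D'$ with $\opt_w(D)=\lfloor\opt(D')/M\rfloor$.
\end{lem}

\begin{proof}
Replace each tuple of weight one by $M$ new tuples, its \emph{copies}, which differ from it only in a private variable. Take a factorization of $D$ of least weight with at most $|Q|N$ leaves, and substitute the sum of its copies for each such tuple. This gives $\opt(D')\le M\opt_w(D)+|Q|N$.

Conversely, take a factorization of $D'$. For each tuple of weight one, keep a copy which occurs least often and set the others to zero. After simplifying and renaming we have a factorization of $D$. Thus $M\opt_w(D)\le\opt(D')$.
\end{proof}

\section{A Lattice Characterization of Tractable Queries}\label{sec:main}

Two variables $x$ and $y$ \emph{cross} if $\at(x)$ and $\at(y)$ intersect and neither contains the other. A \emph{block} is a connected component of the crossing relation. These are the overlap components of \cite{fg}. The \emph{trace} of an atom $R$ on a block $B$ is $\var(R)\cap B$. The unions of traces, including the empty union, form a lattice $\Lambda(B)$ under inclusion, with greatest element $B$.

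\begin{mydef}[Thin query]
A query is \emph{thin} if for every block $B$,
\begin{enumerate}
\item[(i)] some atom contains all variables of $B$, and
\item[(ii)] $\Lambda(B)$ has no three pairwise incomparable members.
\end{enumerate}
\end{mydef}

By Dilworth's theorem \cite{dilworth}, a finite ordered set without three pairwise incomparable elements is a union of two chains.

\begin{exa}\label{ex:thin}
A query is hierarchical if no two variables cross. Its blocks are then singletons, so it is thin. The chain with three atoms has one larger block, $\{x_1,x_2\}$, and is thin as well. So is
\[
R_1(x_1),\ R_2(x_1,x_2),\ \ldots,\ R_d(x_1,\ldots,x_d),\ S(x_1,\ldots,x_d,y),\ U(y)
\]
for every $d$. Here the lattice consists of the sets $\{x_1,\ldots,x_i\}$ for $0\le i\le d$, each with and without $y$.
\end{exa}

\subsection{Thin Queries and the State Graph}

Let $Q$ have at least one variable. Throughout this subsection, $B$ is the block of a variable for which $\at(\cdot)$ is maximal under inclusion.

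\begin{lem}\label{lem:groups}
If $x\notin B$, then all atoms in $\at(x)$ have the same trace on $B$.
\end{lem}

\begin{proof}
The variable $x$ crosses no variable of $B$. Suppose that $\at(b)\subsetneq\at(x)$ for some $b\in B$, and let $b'$ cross $b$. Then $\at(b')$ meets $\at(x)$ and does not contain it, so $\at(b')\subsetneq\at(x)$. By connectivity this holds throughout $B$, contrary to the choice of $B$. So for each $b\in B$, the set $\at(x)$ is contained in $\at(b)$ or disjoint from it.
\end{proof}

For a trace $T$, let $Q_T$ consist of the atoms with trace $T$, with the variables of $B$ removed. By Lemma~\ref{lem:groups} these queries have disjoint sets of variables. Their blocks are blocks of $Q$, with the same lattices. So they are thin whenever $Q$ is.

If $\alpha$ is the restriction of a witness to $T$, let $D_{T,\alpha}$ be the database for $Q_T$ formed by the tuples which extend $\alpha$. Let $\tau$ be the restriction of a witness to $B$. The witnesses extending $\tau$ are obtained by choosing, independently for each $T$, a witness of $D_{T,\tau|T}$. We write $c_0$ for the optimum belonging to the empty trace, with $c_0=0$ if no atom has that trace.

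\begin{mydef}[State graph]
A \emph{state} is the restriction of a witness to a member of $\Lambda(B)$. The empty state is the \emph{root}, and states with domain $B$ are \emph{terminals}. There is an edge $\beta\to\alpha$ if $\alpha$ extends $\beta$ and $\dom\alpha$ covers $\dom\beta$ in $\Lambda(B)$. Its cost is
\[
c(\beta\to\alpha)=\sum_{T\subseteq\dom\alpha,\ T\not\subseteq\dom\beta}\opt(D_{T,\alpha|T}),
\]
where $T$ runs over traces.

A \emph{Steiner tree} is a tree in this graph which is directed away from the root and contains all terminals. A \emph{fractional tree} is a function $f\ge0$ on the edges such that, for each terminal $\tau$, some random path from the root to $\tau$ contains every edge $e$ with probability at most $f(e)$. Its cost is $\sum_e f(e)c(e)$.
\end{mydef}

A factorization may distribute the witnesses of $D_{T,\alpha}$ over many incomplete subformulas. To show that nothing is gained by this, we need a stronger induction hypothesis.

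\begin{mydef}[Integral query]
A \emph{fractional cover} is a finite family of partial factorizations $\varphi_j$ with coefficients $\lambda_j\ge0$ such that, for every witness, the coefficients of the formulas generating it sum to at least one. Its cost is $\sum_j\lambda_j|\varphi_j|$. A query is \emph{integral} if on every database $D$, every fractional cover costs at least $\opt(D)$.
\end{mydef}

\begin{lem}\label{lem:translate}
Suppose that $B\subseteq\var(R^*)$ for an atom $R^*$, and that every $Q_T$ is integral.
\begin{enumerate}
\item[(a)] A Steiner tree of cost $s$ yields a factorization of length at most $c_0+s$.
\item[(b)] A fractional cover of cost $\ell$ yields a fractional tree of cost at most $\ell-c_0$.
\item[(c)] The least cost of a Steiner tree is $\opt(D)-c_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We read a nested sum of products from the tree, as is done for probability trees in \cite{staged}. Prune the tree so that all its leaves are terminals. Label each edge $\beta\to\alpha$ by the product of shortest factorizations of the databases which occur in its cost. Put $F(\tau)=1$ for terminals and
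\[
F(\beta)=\sum_{\beta\to\alpha\text{ in the tree}}\mathrm{label}(\beta\to\alpha)\,F(\alpha)
\]
otherwise. Multiply $F(\text{root})$ by a shortest factorization for the empty trace, and omit factors equal to one. Every path to a terminal meets each nonempty trace once, so the result is a factorization.

(b) Call a node $g$ of $\varphi_j$ \emph{central} if $R^*\in\scope(g)$. Let $X(g)$ be the union of the traces of the atoms outside $\scope(g)$. By Lemma~\ref{lem:scope}, all monomials of $g$ agree on $X(g)$, and so define a state $\alpha(g)$. This state does not change below a sum gate.

A central product gate $g$ has one central child $g'$, and we call $g$ a \emph{step} from $\alpha(g)$ to $\alpha(g')$. A central leaf $g$ is a step from $\alpha(g)$ to the restriction of its tuple to $B$. For each step, fix a path in the state graph, possibly empty, from its initial to its final state.

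A step $g$ has \emph{type} $(T,\alpha)$ if the trace $T$ is contained in the domain of its final state but not in that of its initial state, and its final state extends $\alpha$. A step can have several types. If $g$ has type $(T,\alpha)$, then all atoms with trace $T$ lie in $\scope(g)$. Projecting onto them gives a partial factorization $\psi_{g,T}$ of $D_{T,\alpha}$. For fixed $T$, no such step lies below another. Hence all these projections have disjoint sets of leaves.

For a witness $\mu$ of $D_{T,\alpha}$, put
\[
n(\mu)=\sum_j\lambda_j\,\#\{\text{steps $g$ of $\varphi_j$ of type $(T,\alpha)$}:\ \psi_{g,T}\text{ generates }\mu\}.
\]
Let $\mu_{T,\alpha}$ minimize this number, and let $n_{T,\alpha}$ be the minimum. If $n_{T,\alpha}>0$, then the formulas $\psi_{g,T}$ with coefficients $\lambda_j/n_{T,\alpha}$ are a fractional cover for $D_{T,\alpha}$. The projections of the $\varphi_j$ onto the atoms with empty trace, if there are any, also form a fractional cover. Integrality gives
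\begin{equation}\label{eq:lower}
\ell\ \ge\ c_0+\sum_{T\ne\emptyset}\sum_{\alpha}n_{T,\alpha}\opt(D_{T,\alpha}).
\end{equation}

For each terminal $\tau$, take a witness $\omega_\tau$ which extends $\tau$ and all the $\mu_{T,\tau|T}$. Fix a parse of $\omega_\tau$ in each $\varphi_j$ which generates it, and call the steps of these parses \emph{active}. The paths of the steps of one parse join up to a path from the root to $\tau$. Choose among these parses with probability proportional to $\lambda_j$. Each probability is at most $\lambda_j$, so
\[
f(e)=\sum_j\lambda_j\,\#\{\text{active steps of $\varphi_j$ whose path contains $e$}\}
\]
is a fractional tree. The cost of the path of a step is the sum of $\opt(D_{T,\alpha})$ over its types. If an active step $g$ has type $(T,\alpha)$, then $\psi_{g,T}$ generates $\mu_{T,\alpha}$. So the cost of $f$ is at most the double sum in \eqref{eq:lower}.

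(c) Apply (b) to a shortest factorization with coefficient one. Then $f$ has integer values, and its support contains a Steiner tree. The reverse inequality is (a).
\end{proof}

We next round a fractional tree, using opposite thresholds on the two chains of the lattice. This device is familiar from bipartite vertex cover; see \cite{btv} for the general method.

\begin{lem}\label{lem:round}
Suppose that $\Lambda(B)$ is a union of two chains. For any nonnegative edge costs, the least cost of a Steiner tree equals that of a fractional tree, and a cheapest Steiner tree can be found in polynomial time.
\end{lem}

\begin{proof}
A random path to $\tau$ amounts to a unit flow, so we can find a cheapest fractional tree $f$ and its flows by linear programming. Let $o(\alpha)$ be the maximum, over all terminals, of the probability that the path visits $\alpha$.

Partition $\Lambda(B)$ into chains $\Lambda_1$ and $\Lambda_2$, and choose $\theta$ uniformly in $(0,1)$. A state $\alpha$ with domain in $\Lambda_1$ is \emph{open} if $o(\alpha)>\theta$. A state with domain in $\Lambda_2$ is open if $o(\alpha)>1-\theta$. We disregard the finitely many $\theta$ for which equality occurs. Each $\alpha$ is open with probability $o(\alpha)$, and the root and the terminals are always open.

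We show that every open state $\alpha$ other than the root has an open predecessor, and that the expected cost of the cheapest edge from one is at most $\sum_{e\text{ into }\alpha}f(e)c(e)$. These edges form a Steiner tree. Trying one $\theta$ between each two consecutive thresholds then proves the lemma. Put $X=\dom\alpha$. The lower covers of $X$ are incomparable, so there are at most two.

Suppose that $\alpha$ has one predecessor $\beta$. Then $o(\beta)\ge o(\alpha)$. If their domains lie in the same chain, $\beta$ is open whenever $\alpha$ is. Otherwise $\dom\beta$ is comparable with every member of $\Lambda(B)$, because everything strictly below $X$ is at most $\dom\beta$. It then belongs to every maximal chain, and $o(\beta)=1$. In both cases the cost bound follows from $o(\alpha)\le f(\beta\to\alpha)$.

Now suppose that $\alpha$ has two predecessors $\beta$ and $\gamma$, where $\dom\gamma$ lies in the chain of $X$ and $Y=\dom\beta$ lies in the other. We claim that a maximal chain which avoids $Y$ passes from $\dom\gamma$ to $X$. Such a chain has a member incomparable with $Y$. Let $Z$ be the last one and $Z'$ its successor, so that $Z'\supset Y$. The set $Z$ lies in the chain of $X$, and $Z\subsetneq X$ since $Z\not\supseteq Y$. As $X$ covers $Y$, we get $X=Y\cup Z\subseteq Z'$. Hence $Z'=X$ and $Z=\dom\gamma$, as claimed.

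Apply the claim to the random path to any terminal extending $\alpha$. It gives
\begin{equation}\label{eq:avoid}
\min\{o(\alpha),\ o(\gamma),\ f(\gamma\to\alpha)\}\ \ge\ 1-o(\beta).
\end{equation}
So whenever $\beta$ is not open, both $\gamma$ and $\alpha$ are.

Write $c_\beta,c_\gamma$ for the costs of the two edges into $\alpha$, and $f_\beta,f_\gamma$ for their values. We have $o(\alpha)\le f_\beta+f_\gamma$. If $c_\beta\le c_\gamma$, then by \eqref{eq:avoid} the expected cost is
\[
c_\beta\,o(\alpha)+(c_\gamma-c_\beta)(1-o(\beta))\ \le\ c_\beta f_\beta+c_\gamma f_\gamma .
\]
If $c_\beta>c_\gamma$, we use that $o(\alpha)\le f_\beta+o(\gamma)$. The expected cost is then
\[
c_\gamma\,o(\alpha)+(c_\beta-c_\gamma)\max\{0,\,o(\alpha)-o(\gamma)\}\ \le\ c_\beta f_\beta+c_\gamma f_\gamma .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:thin}
Every thin query is integral, and a shortest factorization of its provenance can be found in polynomial time.
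\end{prop}

\begin{proof}
We use induction on the number of variables. Without variables there is one witness, its monomial is a factorization, and every partial factorization has at least $|Q|$ leaves.

Otherwise the queries $Q_T$ are thin and have fewer variables. By induction we can solve the at most $|Q|N$ instances $D_{T,\alpha}$ and build the state graph. Lemmas~\ref{lem:round} and~\ref{lem:translate}(a) produce a factorization. By Lemma~\ref{lem:translate}(b), its length is at most the cost of any fractional cover.
\end{proof}

\subsection{Acyclic Queries and Vertex Covers}

A query is \emph{acyclic} if it has a \emph{join tree}, that is, a tree on its atoms in which every $\at(x)$ is connected. It is \emph{reduced} if $\var(R)\not\subseteq\var(R')$ for all distinct atoms $R,R'$ \cite{bfmy}. We now show that for these queries both conditions of thinness are needed.

In both reductions, $H$ is a simple graph with edge set $E$, and $\vc(H)$ is the least size of a vertex cover. We orient each edge arbitrarily and write $e=(u,v)$. We specify a database by a list of assignments, taking as relations their restrictions to the atoms. A leaf is \emph{exclusive} if just one witness uses it.

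\begin{prop}\label{prop:split}
Let $Q$ be reduced and acyclic. If some block $B$ lies in no atom, then $\FACT(Q)$ is NP-hard.
\end{prop}

\begin{proof}
\emph{A separator.} Pairwise intersecting subtrees of a tree have a common vertex. So there are $x_1,x_2\in B$ with $\at(x_1)\cap\at(x_2)=\emptyset$. Take the shortest path between these two sets in a join tree. Each edge of the path has a \emph{separator}, the set of variables common to its two ends. Choose an edge $\varepsilon$ whose separator $S$ is minimal under inclusion. Then $x_1,x_2\notin S$.

Call two atoms adjacent if they share a variable outside $S$. Let $\C_i$ be the connected component containing $\at(x_i)$, and let $L_i$ be the set of its variables outside $S$. The two components lie on different sides of $\varepsilon$. Follow the path from $\at(x_i)$ up to the first edge with separator $S$. By minimality, no earlier separator is contained in $S$. So $\C_i$ has an atom which contains $S$.

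It also has an atom which does not contain $S$. Otherwise the variables of $L_i$ could cross only each other, and $B\subseteq L_i$ would follow. Among the atoms of $\C_i$ not containing $S$, let $A_i$ be farthest from $\varepsilon$. Since $Q$ is reduced, $A_i$ has a variable $h$ which is missing from its neighbor towards $\varepsilon$. Then $h\notin S$. Any other atom containing $h$ would be farther from $\varepsilon$, would lie in $\C_i$, and would not contain $S$. So $h$ is private.

\emph{The database.} Each edge $e=(u,v)$ gives two \emph{cells}. The large cell $(u,e)$ has rows $u,e'$ and columns $e,e''$, where $e'$ and $e''$ are new symbols. The small cell $(v,e)$ has the single row $v$ and the single column $e$. For each cell $(a,e)$, each row $p$ and each column $q$ of it, we list the following assignment:
\begin{itemize}
\item Variables in $L_1$ have value $p$, and variables in $L_2$ have value $q$.
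\item A variable $s\in S$ has value $(a,e)$, with the first entry replaced by a blank if $s\in\var(A_2)$, and the second replaced by a blank if $s\in\var(A_1)$.
\item All other variables have value $0$.
\end{itemize}
Neither $A_i$ contains $S$, so the values on $S$ determine the cell. A row determines $a$ and a column determines $e$. So the tuples of $A_1$ correspond to rows, and those of $A_2$ to columns.

In any witness, the variables of $L_i$ are equal because $\C_i$ is connected. The atoms of $\C_1$ and $\C_2$ which contain $S$ force these two values to be a row and a column of one cell. Thus the witnesses are exactly the listed assignments. Each is determined by its pair $(p,q)$.

Give weight one to the tuples of $A_1$ which correspond to vertices and to the tuples of $A_2$ which correspond to edges. We denote these tuples by $u$ and $e$ again. All other weights are zero. By Lemma~\ref{lem:weights} it suffices to prove
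\begin{equation}\label{eq:split}
\opt_w(D)=3|E|+\vc(H).
\end{equation}

\emph{Upper bound.} Let $U$ be a vertex cover. For each $a\in U$ form a term $a\cdot(\cdots)$, whose bracket will contain the remaining factors of some witnesses. Let $e=(u,v)$.

If $u\in U$, put the witnesses $(u,e)$ and $(u,e'')$ into the bracket of $u$, at weight one. Write $(e',e)$ and $(v,e)$ with the common factor $e$, at weight two. The witness $(e',e'')$ has weight zero.

If $u\notin U$, put $(v,e)$ into the bracket of $v$, at weight one. Write the large cell as a sum over its rows, containing the atoms of $\C_1$, times a sum over its columns, containing the other atoms. This has weight two. The total weight is at most $|U|+3|E|$.

\emph{Lower bound.} Fix a factorization and a parse for each witness. A leaf is \emph{global} if it is used in two different cells, and \emph{local} if it is used in just one. We first show:
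\begin{quote}
$(*)$ If one of the $A_1$- and $A_2$-leaves of a witness is global, then the other is exclusive.
\end{quote}
Let $g$ be the product gate at which the paths to these leaves part, and let $g_i$ be its child leading to $A_i$. If $\C_1\not\subseteq\scope(g_1)$, then some variable of $L_1$ occurs both inside and outside that scope. By Lemma~\ref{lem:scope}, all users of $g$ have the same row. The users of the $A_2$-leaf also have the same column, so that leaf is exclusive. Likewise, if $\C_2\not\subseteq\scope(g_2)$, then the $A_1$-leaf is exclusive. In the remaining case all variables of $S$ occur in both scopes. All users of $g$ then lie in one cell, and both leaves are local. This proves $(*)$.

Let $U$ be the set of vertices which label a global leaf. Put $o_e=1$ if the edge $e$ labels a global leaf, and $o_e=0$ otherwise. We count local leaves of weight one.

By $(*)$, the small cell $(v,e)$ has at least one. It has two unless $v\in U$ or $o_e=1$. The large cell also has at least one. Suppose that it has exactly one. Then the witness $(u,e)$ uses one global and one exclusive leaf. The tuple on the exclusive leaf occurs in a second witness of this cell, which must use a global leaf for it. So $u\in U$ and $o_e=1$.

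It follows that $o_e$ plus the local weight of the two cells of $e$ is at least three, and at least four if $u,v\notin U$. The total weight is thus at least $3|E|+|U|$ plus the number of edges not covered by $U$. Adding one end of each such edge to $U$ gives a vertex cover. This proves \eqref{eq:split}.
\end{proof}

The second reduction uses three witnesses for each edge. It adapts the gadget for the star with three legs in \cite{mg21}.

\begin{prop}\label{prop:wide}
Let $Q$ be reduced and acyclic, and let the block $B$ lie in an atom $R^*$. If $\Lambda(B)$ has three pairwise incomparable members, then $\FACT(Q)$ is NP-hard.
\end{prop}

\begin{proof}
\emph{Private variables.} Root a join tree at $R^*$. For each trace $T\notin\{\emptyset,B\}$, let $R_T$ be a deepest atom with trace $T$. It has a variable $h$ which is missing from its parent, and hence from $R^*$. So $h\notin B$, and $\at(h)$ contains no $\at(b)$ with $b\in B$. Since $h$ crosses no such $b$, all atoms in $\at(h)$ have trace $T$. By the choice of $R_T$, the variable $h$ is private. So Lemma~\ref{lem:weights} allows weights on the atoms $R_T$.

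\emph{Two cases.} There are pairwise incomparable sets $X,Y,Z$ such that either
\begin{enumerate}
\item[(I)] $X$, $Y$ and $Z$ are traces, or
\item[(II)] $X$ and $Z$ are traces, and $Y=X'\cup Z'$ for nonempty traces $X'\subsetneq X$ and $Z'\subsetneq Z$.
\end{enumerate}
Indeed, if (I) is impossible, then the traces form two chains, to both of which we add $\emptyset$. Write three incomparable members of $\Lambda(B)$ as $X_i\cup Z_i$, with $X_i$ in the first chain and $Z_i$ in the second. After renumbering, $X_1\subsetneq X_2\subsetneq X_3$ and $Z_1\supsetneq Z_2\supsetneq Z_3$. Take $X=X_3$, $X'=X_2$, $Z=Z_1$ and $Z'=Z_2$. An inclusion among $X,Y,Z$ would give one among the three unions. Note that $X'$ and $Z'$ are incomparable too.

\emph{The database.} For $e=(u,v)$ take objects $e^1,e^2,e^3$. Attach $e^1$ to $u$ and $e^3$ to $v$. Join any two objects attached to the same vertex by an $X$-link. Join $e^1,e^2$ by a $Y$-link and $e^2,e^3$ by a $Z$-link.

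For $s\in B$, consider the graph formed by the links of those kinds among $X,Y,Z$ which contain $s$. Each object assigns to $s$ its own component in this graph. Variables outside $B$ have value $0$. Because $R^*$ contains $B$, every witness is one of the listed assignments.

Two distinct objects agree on one of $X,Y,Z$ exactly when they have a link of that kind. Linked objects clearly agree. For the converse, we name the components for each pair of kinds as follows:
\[
\begin{array}{c|ccc}
 & e^1&e^2&e^3\\\hline
X,Y& u&u&v\\
X,Z& u&v&v\\
Y,Z& e&e&e
\end{array}
\]
The set $X$ has a variable outside $Z$ and a variable outside $Y$. So objects which agree on $X$ have the same entries in the first two rows, and are $X$-linked. The arguments for $Y$ and $Z$ are the same. In particular, no two objects agree on two of the three sets.

Call a partition of the objects \emph{admissible} if each class agrees on one of $X,Y,Z$. The least number of classes is
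\[
t=|E|+\vc(H).
\]
To see this, note that the objects $e^2$ lie in $|E|$ different classes, and that the class of $e^2$ omits $e^1$ or $e^3$. Each remaining class is attached to a single vertex, and these vertices cover all edges. Conversely, a vertex cover gives such a partition. Write $n=3|E|$ for the number of objects.

\emph{Pairs of leaves.} Fix a factorization and parses. For distinct traces $T,T'\notin\{\emptyset,B\}$ we have:
\begin{quote}
$(**)$ For every witness, one of its $R_T$- and $R_{T'}$-leaves is used only by witnesses which agree on $T\cup T'$.
\end{quote}
At the gate where the paths to the two leaves part, one child has a scope without $R^*$. Say it leads to $R_{T'}$. By Lemma~\ref{lem:scope}, all users of the gate agree on $T'$. The users of the $R_T$-leaf agree on $T$ as well.

\emph{Case (I).} Give weight one to the tuples of $R_X,R_Y,R_Z$, and zero to all others. By $(**)$, at least two of the three weighted leaves of an object are exclusive. Select two such leaves and call the third its \emph{hub}. Grouping the objects by their hubs gives an admissible partition, so the weight is at least $2n+t$.

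Conversely, a class of size $j$ can be written with weight $1+2j$ by extracting its common tuple. Hence $\opt_w(D)=2n+t$.

\emph{Case (II).} Give weight one to the tuples of $R_{X'},R_X,R_{Z'},R_Z$, and zero to all others. For each value which the objects take on $X'$, add an \emph{extra} witness with this value on $X'$, fresh values on $B\setminus X'$, and zeros elsewhere. Do the same for $Z'$. Let $K$ be the number of extra witnesses. We claim that $\opt_w(D)=2n+t+4K$.

An extra witness agrees with no other witness on any of $X,Y,Z$. Each of the unions $X\cup Z$, $X\cup Z'$ and $X'\cup Z$ contains two of these three sets. By $(**)$, an object therefore has an exclusive leaf in each of the three corresponding pairs.

If its $R_X$-leaf is not exclusive, take that leaf as its hub and select its exclusive $R_Z$- and $R_{Z'}$-leaves. Proceed symmetrically if its $R_Z$-leaf is not exclusive. Otherwise select its $R_X$- and $R_Z$-leaves. By $(**)$, one of its other two leaves has users which all agree on $Y$, and this is its hub.

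As before, we have found at least $2n+t$ leaves. No extra witness uses any of them. Distinct extra witnesses have no weighted tuple in common, so they use $4K$ further leaves.

For the upper bound, write each extra witness as its $R_{X'}$- or $R_{Z'}$-tuple, according to its kind, times a bracket containing its other factors. Put each class which agrees on $X$ or $Y$ into the bracket for its value on $X'$, and extract its common $R_X$- or $R_{Z'}$-tuple. Put each class which agrees on $Z$ into the bracket for its value on $Z'$, and extract its $R_Z$-tuple. A class of size $j$ again costs $1+2j$, which proves the claim.

In both cases Lemma~\ref{lem:weights} completes the reduction.
\end{proof}

Propositions~\ref{prop:thin}, \ref{prop:split} and~\ref{prop:wide} together give the classification.

\begin{thm}\label{thm:main}
Let $Q$ be a reduced acyclic self-join-free query. If $Q$ is thin, then $\FACT(Q)$ is solvable in polynomial time. Otherwise it is NP-complete.
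\end{thm}

\begin{exa}[Example~\ref{ex:chain} continued]\label{ex:four}
Chains are reduced and acyclic. With at most three atoms they are thin. With $k\ge4$ atoms, the variables $x_1,\ldots,x_{k-1}$ form a block which lies in no atom, so the problem is NP-complete. Condition (ii) can also fail for a linear query. In
\[
R_1(x,h_1),\ R_2(x,y,h_2),\ R_3(x,y,z),\ R_4(y,z,h_4),\ R_5(z,h_5),
\]
the lattice of the block $\{x,y,z\}$ contains all three of its two-element subsets.
\end{exa}

\section{Analyzing a Family of Queries with Triads}\label{sec:triads}

A \emph{triad} consists of three atoms, any two of which are joined by a path of atoms and shared variables avoiding the variables of the third. In \cite{fgim} the three atoms must also be undominated, meaning that no atom has a strictly smaller set of variables contained in theirs. Resilience is NP-complete for every query with such a triad.

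For positive integers $k_1,\ldots,k_m$, let the \emph{star} $Q(k_1,\ldots,k_m)$ consist of one atom on $x_1,\ldots,x_m$ and, for each $i$, of $k_i$ unary atoms on $x_i$. If $m\ge3$, then any three unary atoms on different variables form an undominated triad.

\begin{thm}\label{thm:star}
If $k_i\ge2(k_{i+1}+\cdots+k_m)$ for all $i\le m-2$, then $\FACT(Q(k_1,\ldots,k_m))$ is solvable in polynomial time. In particular, this holds for $Q(4,1,1)$.
\end{thm}

\begin{proof}
All variables form one block, its lattice consists of all subsets, and the queries $Q_T$ have no variables. So Lemma~\ref{lem:translate}(c) applies. The central atom contributes exactly $N$ to every Steiner tree. Apart from this, an edge which assigns $x_i$ costs $k_i$.

For a set $\T$ of partial assignments, let $\sigma(\T)$ be the least cost of a tree from the root containing $\T$, under these edge costs. Let $\kappa(\beta)$ be the sum of the $k_i$ over $x_i\in\dom\beta$. We compute $\sigma$ by induction on $m$.

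We may assume that the members of $\T$ are total. Indeed, completing each $\gamma\in\T$ by fresh values to $\hat\gamma$ raises $\sigma$ by exactly $\sum_\gamma(\kappa(\hat\gamma)-\kappa(\gamma))$. To see that the increase is no smaller, note that the path to $\hat\gamma\neq\gamma$ first takes a fresh value after some restriction $\beta$ of $\gamma$. From there on it serves no other terminal, and we can reroute it through $\gamma$ at no extra cost.

For $m\le2$, Lemma~\ref{lem:round} applies. Let $m\ge3$. For each value $a$ of $x_1$, let $\T_a$ consist of the members of $\T$ with $x_1=a$, with that coordinate deleted. Let $\gamma_a$ be their greatest common restriction, and let $\Gamma$ be the set of all $\gamma_a$. We claim that
\begin{equation}\label{eq:star}
\sigma(\T)=\sigma(\Gamma)+\sum_a\bigl(k_1+\sigma(\T_a)-\kappa(\gamma_a)\bigr).
\end{equation}
The right-hand side involves at most $|\T|+1$ instances in $m-1$ variables, so this proves the theorem.

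For the upper bound, take a cheapest tree for $\T_a$ and replace each state $\beta$ by $\beta\cup\gamma_a$. Every edge which assigns a variable of $\gamma_a$ collapses. So $\T_a$ can be reached from $\gamma_a$ at cost at most $\sigma(\T_a)-\kappa(\gamma_a)$. Now take a cheapest tree for $\Gamma$, assign $x_1=a$ at the state $\gamma_a$, and continue in this way.

For the lower bound, take a cheapest tree for $\T$. Its states which do not assign $x_1$ form a subtree, of cost $s_0$ say. Fix $a$, and let $\beta_1,\ldots,\beta_j$ be the states at which an edge assigning $x_1=a$ starts. If we delete the first coordinate from the states with $x_1=a$ and add paths from the root to the $\beta_l$, we reach all of $\T_a$. Hence the edges entering states with $x_1=a$ cost at least
\[
\sigma(\T_a)+\sum_{l=1}^j\bigl(k_1-\kappa(\beta_l)\bigr).
\]
If $j=1$, then $\beta_1$ is a restriction of $\gamma_a$, and we put $\delta_a=\beta_1$. If $j\ge2$, then the sum is at least $k_1$ because $\kappa(\beta_l)\le k_1/2$, and we let $\delta_a$ be the root. Thus
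\[
\sigma(\T)\ \ge\ s_0+\sum_a\bigl(k_1+\sigma(\T_a)-\kappa(\delta_a)\bigr).
\]
Extending the subtree by a path from each $\delta_a$ to $\gamma_a$ shows that
\[
\sigma(\Gamma)\ \le\ s_0+\sum_a\bigl(\kappa(\gamma_a)-\kappa(\delta_a)\bigr).
\]
These two inequalities give \eqref{eq:star}.
\end{proof}

\section{Discussion}\label{sec:disc}

Unless $\mathrm P=\mathrm{NP}$, Example~\ref{ex:four} and Theorem~\ref{thm:star} refute the two halves of the conjectured dichotomy. Linearity does not make factorization easy, and a triad does not make it hard.

These results also conflict with two statements in \cite{mg21,mg24}, namely that the chain with four atoms is tractable and that every query with an undominated triad is hard. Unless $\mathrm P=\mathrm{NP}$, neither holds for the problem of Definition~\ref{def:fact}. The hardness of the ordinary star $Q(1,1,1)$ is not affected. The construction of Case (I) applies to it without weights, since the central atom adds exactly $N$ to the optimum.

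Proposition~\ref{prop:thin} holds for all self-join-free queries, but we have proved its converse only for reduced acyclic ones. We do not obtain a classification of all queries under set semantics. The stars $Q(1,1,1)$ and $Q(4,1,1)$ have the same blocks, traces and lattices, yet the first is NP-complete and the second is tractable. So a general criterion will have to take account of how many atoms share each trace.

\end{document}
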